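# Exact superradiant amplification and dynamical stability of smooth ergosurfaces in atomic Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** A synthetic vector potential can imprint on a Bose–Einstein condensate a shear layer that acts as a planar ergosurface. For the hyperbolic-tangent layer we obtain the exact superradiant amplification with the full Bogoliubov dispersion, and we prove that no growing mode exists at any Mach number, thickness or wavenumber. The formula extends the Sauter–Nikishov result for a charged Klein–Gordon field. It shows that dispersion controls the amplification by thin layers even at arbitrarily long wavelengths. Stability extends, at short wavelengths, to monotonic flows of general shape. It is not guaranteed by open boundary conditions alone: an arbitrarily weak second velocity step, placed far enough from a thin ergosurface, makes a monotonic flow unstable.

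## I. Introduction

A wave is *superradiantly* scattered when it returns from an object with more energy than it brought in, the balance being carried by a wave of negative energy. This happens at strong electrostatic steps, around rotating black holes and in supersonic flows [1], and it has been observed with water waves [2]. Because any feedback can turn an amplifier into an oscillator, each such configuration raises two questions: how large is the amplification, and is the background stable?

Giacomelli and Carusotto [3] proposed a particularly clean setting for these questions, a uniform condensate sheared by a synthetic vector potential. They derived the threshold $\Delta v>2c_s$ and the dispersive cutoff on the wavenumber, and they observed amplification in simulations. Their evidence for the stability of an isolated interface was numerical. It included an evaluation of the mode-matching determinant of a sharp step at one wavenumber and three velocity jumps.

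Later work obtained the scattering matrix and the spontaneous emission of the sharp step [4]; see [5] for a recent review. Dispersive superradiance has also been studied in one-dimensional models [6] and, for smooth vortex flows, by WKB methods [7]. For the tanh layer an exact solution is available in the hydrodynamic approximation, where the problem is that of a charged scalar field in the Sauter potential [8]. To our knowledge, neither an exact amplification nor a stability proof has been given for a smooth layer with Bogoliubov dispersion. Stability cannot be taken for granted: the same profile is unstable at every Mach number in a classical compressible fluid [9], and a shear layer made of quantized vortices is unstable too [10].

In this work we answer both questions for the tanh layer, for all parameters. The idea is to continue the modes to the poles of the velocity profile in the complex plane. Monodromy has been used before to compute two-level transition probabilities and black hole scattering data [11]. Here it reduces a fourth-order problem to the values of two *evanescent* solutions at a pole, and the signs of these values can be determined.

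The paper is organized as follows. Section II sets up the Bogoliubov problem. Section III derives the amplification, Eq. (17). Section IV proves dynamical stability. Section V examines other monotonic profiles, and Section VI concludes. Two technical points are treated in the Appendix.

## II. Bogoliubov problem in the presence of a synthetic vector potential

We set $\hbar$, the atomic mass and the speed of sound to one, so lengths are measured in healing lengths. As in [3], a vector potential $A_x=-v(y)$ and an external potential $-v^2/2$ sustain a condensate of uniform density moving along $x$ with velocity $v(y)$.

Consider a perturbation proportional to $e^{ikx-i\omega t}$. Let $f$ and $g$ be the sum and the difference of its Bogoliubov components, that is, its density and phase parts. The linearized Gross–Pitaevskii equation for $\psi=(f,g)^T$ is

$$
\psi''=Q\psi,\qquad Q=\begin{pmatrix}k^2+4&-2\Omega\\-2\Omega&k^2\end{pmatrix},\qquad \Omega(y)=\omega-kv(y). \tag{1}
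$$

Until Section V we take

$$
v(y)=v_-+\Delta v\,z(y),\qquad z(y)=\tfrac12\left[1+\tanh(y/\ell)\right]. \tag{2}
$$

The flow drops out when $k\Delta v=0$, and by symmetry we may assume $k,\Delta v>0$. Subscripts $\pm$ refer to $y\to\pm\infty$. We define

$$
\delta=2k\Delta v,\qquad h=\pi\ell/2,\qquad E=k\sqrt{1+k^2/4},
$$

so that $Q=Q_-+\delta\,z\,\sigma_1$, with $\sigma_1$ the Pauli matrix. The *mirror symmetry* $(y,g,\Omega)\to(-y,-g,-\Omega)$ preserves the form of the problem and exchanges the two sides.

For real $\omega$ the eigenvalues of $Q_\pm$ are $\kappa_\pm^2$ and $-q_\pm^2$, where

$$
\kappa_\pm^2=2S_\pm+k^2+2,\qquad q_\pm^2=2S_\pm-k^2-2,\qquad S_\pm=\sqrt{1+\Omega_\pm^2}. \tag{3}
$$

Each side always has an evanescent channel. It also has a propagating one if $|\Omega_\pm|>E$, and the norm of this wave has the sign of $\Omega_\pm$. The superradiant band is therefore

$$
\Omega_->E,\qquad \Omega_+<-E. \tag{4}
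$$

It is nonempty when $k^2<\Delta v^2-4$, as found in [3].

We will use Frobenius solutions $e^{\mu y}\sum_{n\ge0}c_ne^{\mp2ny/\ell}$, which converge for $\pm\mathrm{Re}\,y>0$. They are fixed by their leading terms,

$$
a_\pm\sim e^{\mp\kappa_\pm y}\begin{pmatrix}1\\-\Omega_\pm/(1+S_\pm)\end{pmatrix},\qquad
b_\pm\sim\frac{e^{-iq_\pm y}}{\sqrt{q_\pm}}\,e_\pm. \tag{5}
$$

Here $e_\pm$ is a real unit eigenvector of $Q_\pm$ with eigenvalue $-q_\pm^2$, and $b_\pm$ is defined when $q_\pm>0$. These series exist because $(\mu\mp2n/\ell)^2$ is not an eigenvalue of $Q_\pm$ for any $n\ge1$. A bar over a solution denotes the solution that is its complex conjugate on the real axis.

The Wronskian $[\phi,\chi]=\phi^T\chi'-\phi'^T\chi$ is a constant, nondegenerate, antisymmetric form on the four-dimensional space of solutions. Evaluating it at infinity gives

$$
[a_\pm,b_\pm]=[a_\pm,\bar b_\pm]=0,\qquad [b_\pm,\bar b_\pm]=2i. \tag{6}
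$$

In the band (4) both $b_-$ and $b_+$ are outgoing, because the negative-norm wave has opposite phase and group velocities. Up to decaying evanescent terms, a scattering state equals $\bar b_-+\mathcal Rb_-$ on the left and $\mathcal Tb_+$ on the right. By (6), the amplification is

$$
G\equiv|\mathcal R|^2-1=|\mathcal T|^2 .
$$

## III. Superradiance from a smooth planar ergosurface

### A. A Wronskian identity at the poles

The function $z$ has period $2ih$, and its poles closest to the real axis are at $\pm ih$. Solutions of (1) are analytic in the strip $|\mathrm{Im}\,y|<h$. They are continuous on its closure, poles included (see the Appendix).

Continue a solution $\phi$ to the half-plane $\pm\mathrm{Re}\,y>0$. There $\phi(y+2ih)$ is again a solution, which we call $\mathcal M_\pm\phi$. These maps preserve Wronskians, and $\mathcal M_\pm$ multiplies a Frobenius solution of the corresponding side by $e^{2ih\mu}$.

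For two solutions, real $y$ and $0<\eta<h$, set

$$
F_\eta(y)=\phi(y+i\eta)^T\chi'(y-i\eta)-\phi'(y+i\eta)^T\chi(y-i\eta).
$$

Equation (1) gives

$$
F_\eta'(y)=-2i\delta\;\mathrm{Im}\,z(y+i\eta)\;\phi(y+i\eta)^T\sigma_1\chi(y-i\eta).
$$

The weight

$$
\mathrm{Im}\,z(y+i\eta)=\frac{\sin(2\eta/\ell)}{2[\cosh(2y/\ell)+\cos(2\eta/\ell)]}
$$

is positive, has integral $\eta$, and concentrates at $y=0$ as $\eta\to h$. In the same limit $F_\eta(\pm1)\to[\mathcal M_\pm\phi,\chi]$. Integrating from $-1$ to $1$, we obtain

$$
N(\phi,\chi)\equiv[\mathcal M_+\phi,\chi]-[\mathcal M_-\phi,\chi]=-2ih\delta\;\phi(ih)^T\sigma_1\chi(-ih). \tag{7}
$$

### B. The evanescent solutions

Let $\omega$ be real. Since $e^{2y/\ell}=-1$ at both poles, there are real vectors $p_\pm$ such that

$$
a_+(\pm ih)=e^{\mp ih\kappa_+}p_+,\qquad a_-(\pm ih)=e^{\pm ih\kappa_-}p_-. \tag{8}
$$

*Signs at the pole.* Suppose $\Omega_->0$. On the half-line $y=s+ih$, $s<0$, the function $z$ is real and negative, so $\Omega>\Omega_->0$. Write $e^{-ih\kappa_-}a_-=(f,-\tilde g)^T$ there. The real functions $f,\tilde g$ obey

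$$
f''=(k^2+4)f+2\Omega\tilde g,\qquad \tilde g''=k^2\tilde g+2\Omega f. \tag{9}
$$

By (5), $f,\tilde g,f',\tilde g'$ are positive as $s\to-\infty$. All coefficients in (9) are positive, so the four functions keep increasing up to the pole. Together with the mirror symmetry, this fixes the signs of the components:

$$
p_-=(+,-)\ \text{ if }\Omega_->0,\qquad p_+=(+,+)\ \text{ if }\Omega_+<0. \tag{10}
$$

In particular, $\det(p_+,p_-)\ne0$ throughout the band.

*Sign of the Wronskian.* In the band, $\Omega$ decreases through zero at a real point $y_c$. For real $y\le y_c$ write $a_-=(f,-\tilde g)^T$. Equation (9) again shows that $f,\tilde g,f',\tilde g'>0$. The combinations $u=f-\tilde g$ and $w=f+\tilde g$ satisfy

$$
u''=(k^2+2-2\Omega)u+2w,\qquad w''=(k^2+2+2\Omega)w+2u.
$$

Their ratio $\theta=u/w$ obeys $\theta''+2(w'/w)\theta'=2-2\theta^2-4\Omega\theta$. It follows that

$$
H=\tfrac12\theta'^2+2\Omega\theta^2-2\theta+\tfrac23\theta^3
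\quad\text{satisfies}\quad
H'=-2\frac{w'}{w}\theta'^2+2\Omega'\theta^2\le0 .
$$

At $-\infty$ we have $\theta>0$ and $2\Omega\theta=1-\theta^2$, so $H=-\theta-\theta^3/3<0$. Hence $H<0$ up to $y_c$. This forces $\theta>0$ and $\Omega\theta<1$, so that $u''>0$ and $u'>0$.

We conclude that $f>\tilde g>0$ and $f'>\tilde g'>0$ at $y_c$. The mirror argument for $a_+=(f_+,g_+)^T$ gives $f_+>g_+>0$ and $-f_+'>-g_+'>0$ there. Therefore

$$
W\equiv[a_+,a_-]=(f_+f'-g_+\tilde g')+(|f_+'|f-|g_+'|\tilde g)>0. \tag{11}
$$

*Values at the pole.* Write $a_-=\sum_n(-1)^nc_ne^{s_ny}$ with $s_n=\kappa_-+2n/\ell$, and let $P_\pm(s)=s^2-Q_\pm$. Multiplying (1) by $1+e^{2y/\ell}$ gives

$$
P_-(s_0)c_0=0,\qquad P_-(s_n)c_n=P_+(s_{n-1})c_{n-1}.
$$

Because $P_+=P_--\delta\sigma_1$, induction shows that $P_+(s_n)c_n=-\delta\sigma_1p^{(n)}$, where $p^{(n)}=c_0+\dots+c_n$. Consequently

$$
p^{(n)}=P_-(s_n)^{-1}P_+(s_n)\,p^{(n-1)}. \tag{12}
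$$

Each factor is $1+O(n^{-2})$, so $\sum c_n$ converges absolutely and $p^{(n)}\to p_-$. The same holds for $p_+$ with the two sides exchanged.

In the band, write $p_\pm\propto(1,\pm\rho_\pm)^T$. Then (12) says that $\rho_\pm$ is the limit of the sequence of positive numbers

$$
\rho^{(0)}=\frac{|\Omega_\pm|}{1+S_\pm},\qquad
\rho^{(n)}=\frac{C_n\rho^{(n-1)}+\delta A_n}{C_n+\delta B_n\rho^{(n-1)}}, \tag{13}
$$

where

$$
B_n=(\kappa_\pm+2n/\ell)^2-k^2,\qquad A_n=B_n-4,\qquad C_n=A_nB_n+4|\Omega_+\Omega_-| .
$$

Finally, apply (7) to the pair $(a_+,a_-)$. Using $[\mathcal M_-a_+,a_-]=[a_+,\mathcal M_-^{-1}a_-]$ and (8), we find

$$
W\sin h(\kappa_+-\kappa_-)=h\delta\;p_+^T\sigma_1p_-, \tag{14}
$$

where the left-hand side contains the ordinary sine of $h(\kappa_+-\kappa_-)$.

### C. The amplification

For $\omega$ in the band define

$$
\psi=b_+-\frac{[b_+,a_-]}{W}\,a_+ .
$$

This solution has zero Wronskian with both $a_+$ and $a_-$. By (6) it can therefore also be written as $\psi=\alpha\bar b_-+\beta b_-+\gamma a_-$. Computing $[\psi,\bar\psi]=2i$ in both ways gives $|\beta|^2=1+|\alpha|^2$.

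We do not assume that $\alpha\neq0$; this will come out of the calculation. Once it is known, $\psi/\alpha$ is the scattering state and $G=|\alpha|^{-2}$.

Put $x_\pm=\pi\ell q_\pm$ and $\lambda=\sinh x_-$. We have $\mathcal M_\pm b_\pm=e^{x_\pm}b_\pm$ and $\mathcal M_\pm\bar b_\pm=e^{-x_\pm}\bar b_\pm$. The evanescent terms drop out of the Wronskians, so the matrix of $N$ on the pair $(\psi,\bar\psi)$ is

$$
\mathsf N=2i\begin{pmatrix}-2\alpha\beta\lambda&e^{x_+}-e^{x_-}-2|\alpha|^2\lambda\\ e^{-x_-}-e^{-x_+}-2|\alpha|^2\lambda&-2\bar\alpha\bar\beta\lambda\end{pmatrix}.
$$

The terms in $|\alpha|^4$ cancel in its determinant, leaving

$$
\det\mathsf N=-16\left[|\alpha|^2\sinh x_+\sinh x_--\sinh^2\frac{x_+-x_-}{2}\right]. \tag{15}
$$

On the other hand, (7) gives

$$
\det\mathsf N=4h^2\delta^2\,\det(\psi,\bar\psi)\big|_{ih}\;\det(\psi,\bar\psi)\big|_{-ih}.
$$

These two determinants can be expressed through the evanescent solutions. The pairs $(a_+,a_-)$ and $(\psi,\bar\psi)$ have zero mutual Wronskians and together form a basis. Thus every solution satisfies

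$$
\phi=\frac{[\phi,a_-]a_+-[\phi,a_+]a_-}{W}+\frac{[\phi,\bar\psi]\psi-[\phi,\psi]\bar\psi}{2i}.
$$

Choose $\phi(y_0)=0$ and $\phi'(y_0)=(0,-1)^T$, so that $[\phi,\chi]$ is the second component of $\chi(y_0)$. The first component of the expansion at $y_0$ then reads

$$
\frac{\det(a_+,a_-)}{W}+\frac{\det(\psi,\bar\psi)}{2i}=0 .
$$

This holds at every point of the strip and, by continuity, at the poles. With (8) it yields $\det\mathsf N=-16h^2\delta^2\det(p_+,p_-)^2/W^2$. Comparing with (15), we arrive at

$$
|\alpha|^2\sinh x_+\sinh x_-=\sinh^2\frac{x_+-x_-}{2}+K,\qquad
K=\left[\frac{h\delta\det(p_+,p_-)}{W}\right]^2 . \tag{16}
$$

By (10) and (11), $0<K<\infty$. Hence $\alpha$ never vanishes, and every frequency of the band is amplified by a finite amount. Eliminating $W$ with (14) gives our first main result:

$$
\boxed{\;G=\frac{\sinh(\pi\ell q_+)\,\sinh(\pi\ell q_-)}{\sinh^2\!\left[\frac{\pi\ell}{2}(q_+-q_-)\right]+K},\qquad
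K=\left(\frac{\rho_++\rho_-}{\rho_+-\rho_-}\right)^{2}\sin^2\!\left[\frac{\pi\ell}{2}(\kappa_+-\kappa_-)\right].\;} \tag{17}
$$

The only non-elementary quantities are the two real numbers $\rho_\pm$ given by (13). The sine and $\rho_+-\rho_-$ vanish together at finitely many frequencies, among them the band center. There $K$ is given by (16), or equivalently by continuity.

Since $\rho_\pm>0$, we also have the elementary bound

$$
G<\frac{\sinh(\pi\ell q_+)\sinh(\pi\ell q_-)}{\sinh^2[\pi\ell(q_+-q_-)/2]+\sin^2[\pi\ell(\kappa_+-\kappa_-)/2]} .
$$

### D. The role of dispersion

In the hydrodynamic approximation the known result [8] has the form (17), with $q_\pm^2=\Omega_\pm^2-k^2$ and

$$
K_{\rm KG}=\cos^2\!\left[\tfrac\pi2\sqrt{1-(k\ell\Delta v)^2}\right].
$$

To compare the two, take the band center $\Omega_-=-\Omega_+=\Omega_0\equiv k\Delta v/2$. Let $k\to0$ at fixed $\ell$ and $\Delta v>2$. Then $a_\pm\to(e^{\mp2y},0)^T$, so $W\to4$, and by (12) the first components of $p_\pm$ tend to one. Equation (13) gives

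$$
\rho_\pm=\frac{\Omega_0}{2}\Theta(\ell)+O(k^3),\qquad \Theta(\ell)=1+2\sum_{n\ge1}\frac1{(1+n/\ell)^{2}} .
$$

From (16), $K\simeq h^2\Omega_0^4\Theta^2$, and so

$$
G\simeq\frac{16(\Delta v^2-4)}{k^2\Delta v^4\,\Theta(\ell)^2}\qquad(k\to0). \tag{18}
$$

The hydrodynamic formula gives the same expression with $2\ell$ in place of $\Theta$. For thick layers $\Theta/2\ell\to1$ and the two agree, which is an independent check of (16). For thin layers $\Theta\to1$, whereas the hydrodynamic result diverges. Dispersion thus reduces the amplification at the band center by a factor $(2\ell/\Theta)^2$ that persists at arbitrarily long wavelengths.

## IV. Dynamical stability of the isolated ergosurface

For $\mathrm{Im}\,\omega>0$, let $\mathcal L_\pm$ be the two-dimensional space of solutions that decay at $\pm\infty$. The Appendix extends these spaces continuously to real $\omega$ and establishes three properties.

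1. Wronskians vanish within $\mathcal L_\pm$, and $\mathcal M_\pm$ maps $\mathcal L_\pm$ to itself.
2. For real $\omega$ with $|\Omega_\pm|>E$, the space $\mathcal L_\pm$ is spanned by $a_\pm$ and the outgoing wave. The latter is $b_\pm$ if $\mp\Omega_\pm>0$ and $\bar b_\pm$ otherwise.
3. For real $\omega$ with $|\Omega_\pm|\le E$, the space $\mathcal L_\pm$ is closed under conjugation, and its elements are bounded at $\pm\infty$.

We will show that $\mathcal L_+\cap\mathcal L_-=\{0\}$ for all $\mathrm{Im}\,\omega\ge0$. Following a strategy familiar from black hole perturbation theory [12], we treat the real axis first and then deform the parameters.

### A. Real frequencies

Suppose that $\omega$ is real and $0\ne\psi\in\mathcal L_+\cap\mathcal L_-$.

If $|\Omega_\pm|\le E$ on both sides, then $Q(y)$ is positive definite for all real $y$, since $\det Q=4(E^2-\Omega^2)$. Hence $(|\psi|^2)''=2|\psi'|^2+2\psi^\dagger Q\psi>0$. This is impossible for a function that is bounded on the whole line.

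Otherwise, by the mirror symmetry, we may assume $|\Omega_-|\ge|\Omega_+|$. As $\Omega_->\Omega_+$, this means $\Omega_->E$. Then $\psi=\beta b_-+\gamma a_-$, and its current is $J=[\bar\psi,\psi]/2i=-|\beta|^2$.

If $\beta=0$, then $a_-$ belongs to both spaces and is a bound state embedded in the continuum. Property 1 gives $N(a_-,a_-)=0$, so (7) implies $p_-^T\sigma_1p_-=0$. This contradicts (10).

If $\beta\neq0$, then $J<0$. By properties 1–3, $\mathcal L_+$ contains solutions of negative current only when $\Omega_+<-E$. Thus $\omega$ is in the band, and $\psi$ is a multiple of the solution of Section III C with $\alpha=0$. This contradicts (16).

### B. Complex frequencies

Choose the frame in which $|kv|\le\Omega_0=k\Delta v/2$. Let $\psi$ be a normalizable mode with $\mathrm{Im}\,\omega>0$. Multiplying (1) by $\psi^\dagger$ and integrating gives

$$
I\equiv\|\psi'\|^2+(k^2+4)\|f\|^2+k^2\|g\|^2=4\int\Omega\,\mathrm{Re}(\bar fg)\,dy .
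$$

The imaginary part shows that $\int\mathrm{Re}(\bar fg)\,dy=0$. Therefore

$$
4E\|f\|\|g\|<I\le4\Omega_0\|f\|\|g\|\le2\Omega_0\|\psi\|^2 . \tag{19}
$$

Multiplying instead by $\psi^\dagger\sigma_1$ gives $2\left|\int\Omega|\psi|^2dy\right|\le I+2\|\psi\|^2$. An unstable mode thus requires

$$
k\Delta v>2E,\qquad |\omega|\le k\Delta v+1. \tag{20}
$$

Let $\mathcal D(\omega)$ be the determinant of the Wronskians between bases of $\mathcal L_+$ and $\mathcal L_-$, that is, the Evans function [13]. It vanishes exactly when the two spaces share a nonzero solution. With the bases of the Appendix, it is analytic for $\mathrm{Im}\,\omega>0$ and jointly continuous in $(\omega,\Delta v)$ up to the real axis.

Fix $k$ and $\ell$, and raise $\Delta v$ from a positive value below $2E/k$ to any desired value. By Section IV A and (20), $\mathcal D$ never vanishes on the boundary of a fixed, sufficiently large half-disc in the upper half-plane. The argument principle shows that the number of zeros inside is constant. By (20) this number is zero at the start, and there are never zeros outside. Modes with $\mathrm{Im}\,\omega<0$ are excluded by complex conjugation.

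### C. The sharp step

For $\ell=0$ the solutions in $\mathcal L_\pm$ are $e^{\mp X_\pm y}\psi(0)$, where $X_\pm=\sqrt{Q_\pm}$. They can be matched only if $\det(X_++X_-)=0$. As shown in the Appendix,

$$
X=\frac{Q+d}{t},\qquad d=\det X=2\sqrt{E^2-\Omega^2},\qquad t=\mathrm{tr}\,X=\sqrt{2(k^2+2+d)}, \tag{21}
$$

with $\mathrm{Re}\,d\ge0$, and hence $|\arg t|<\pi/4$.

Write $X_\pm=t_\pm/2+m_\pm/t_\pm$, where $m_\pm$ is the traceless part of $Q_\pm$. We have $m_\pm^2=t_\pm^2(t_\pm^2/4-d_\pm)$, $(m_+-m_-)^2=\delta^2$ and $t_+^2-t_-^2=2(d_+-d_-)$. Expanding the determinant with these relations gives

$$
t_+t_-\det(X_++X_-)=\tfrac12(t_++t_-)^2(d_++d_-)+\delta^2 . \tag{22}
$$

The first term on the right either vanishes or has its argument strictly between $-\pi$ and $\pi$. It cannot cancel $\delta^2>0$.

This completes our second main result. **For every $\ell\ge0$ and all nonzero $k$ and $\Delta v$, the layer (2) has no normalizable mode at any frequency and no purely outgoing solution at real frequency. In particular, it is dynamically stable.**

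The same algebra gives the amplification by the step in closed form. Matching at $y=0$ yields $\psi(0)=-2i\sqrt{q_-}\,(X_++X_-)^{-1}e_-$. The adjugate of $X_\pm$ multiplies $e_\pm$ by $\kappa_\pm$, so

$$
G=\frac{4q_+q_-(\kappa_++\kappa_-)^2(e_+^Te_-)^2}{|\det(X_++X_-)|^2}.
$$

At the band center $d_++d_-=0$, $t_+t_-=4S_\pm$ and $|e_+^Te_-|=1/S_\pm$. This gives exactly

$$
G=\frac{16\,(\Delta v^2-4-k^2)}{k^2\,\Delta v^4}, \tag{23}
$$

in agreement with (18) for $\Theta=1$.

The wavepacket simulation of [3] quotes $\Delta v=\pi$ and $k_x=k_y=0.63$, close to the band center. For these values (23) gives $G\approx2.3$, or $|\mathcal R|\approx1.8$, while an amplification of about 70% is reported. That mode is also assigned the frequency $1.5$ in [3], whereas the dispersion relation gives $0.98$, so we do not attempt a quantitative comparison.

## V. The effect of the velocity profile

### A. Stability at short wavelengths

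Consider any monotonic flow of the form

$$
v(y)=v_-+\int z(y-s)\,d\nu(s), \tag{24}
$$

where $\nu$ is a finite positive measure of compact support. This is an arbitrary monotonic layer smoothed over the length $\ell$. We use a complex translation, as in the theory of the Stark effect [14].

The matrix $Q$ is analytic and bounded for $|\mathrm{Im}\,y|\le\pi\ell/4$. Integrating (1) along vertical segments shows that an unstable mode also decays exponentially on the line $\mathrm{Im}\,y=-\pi\ell/4$. On this line

$$
\mathrm{Im}\,z=-\frac{1}{2\cosh(2\,\mathrm{Re}\,y/\ell)},\qquad |z'|=\frac2\ell\,|\mathrm{Im}\,z| .
$$

Hence $\mathrm{Im}\,\Omega=\mathrm{Im}\,\omega+\Gamma$, with $\Gamma\ge0$ and $|\Omega'|\le2\Gamma/\ell$.

Let $T_f=-\partial_y^2+\mu_f^2$ and $T_g=-\partial_y^2+\mu_g^2$, with $\mu_f^2=k^2+4$ and $\mu_g^2=k^2$. Equation (1) reads $T_ff=2\Omega g$ and $T_gg=2\Omega f$. With scalar products taken along the shifted line, the sum

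$$
\langle T_ff,\Omega f\rangle+\langle T_gg,\Omega g\rangle=\mathrm{Re}\langle T_ff,T_gg\rangle
$$

is real. Integrating by parts and taking the imaginary part gives

$$
0\ge\sum_{\phi=f,g}\int\left[\mathrm{Im}\,\omega\left(|\phi'|^2+\mu_\phi^2|\phi|^2\right)+\Gamma\left(|\phi'|^2+\mu_\phi^2|\phi|^2-\frac2\ell|\phi||\phi'|\right)\right]dy .
$$

For $k\ell\ge1$ the coefficient of $\Gamma$ is nonnegative, which contradicts $\mathrm{Im}\,\omega>0$. Thus **every flow (24) is stable at all wavenumbers $k\ge1/\ell$, whatever its Mach number.**

### B. Instability without mirrors

Some restriction on $k\ell$ is necessary. Take three plateaus $v_1<v_2<v_3$, separated by sharp steps at $y=0$ and $y=L$, with $v_2-v_1>2$. The second step can be arbitrarily small.

In the middle region write $\psi=e^{-X_2y}c+e^{-X_2(L-y)}c'$. Matching to the decaying solutions outside gives

$$
\det\left(1-R_1e^{-X_2L}R_3e^{-X_2L}\right)=0,\qquad R_j=(X_2+X_j)^{-1}(X_2-X_j). \tag{25}
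$$

The inverses exist by (22).

Let $\bar v=(v_1+v_2)/2$ and $\omega_0=k\bar v$, the center of the band of the first step. At this frequency $X_2$ has eigenvalues $\kappa_2$ and $iq_2$, and $dq_2/d\omega=-1/v_g$ with $v_g>0$. Let $r_j=e_2^TR_je_2$ be the reflection amplitudes of the propagating wave.

For $\omega=\omega_0+\zeta/L$ and $L\to\infty$, the left-hand side of (25) is

$$
1-r_1r_3\,e^{-2iq_2L}\,e^{2i\zeta/v_g}+o(1),
$$

uniformly for bounded $\zeta$. If $|r_1r_3|>1$, Rouché's theorem gives, for every sufficiently large $L$, an unstable mode with

$$
\mathrm{Im}\,\omega=\frac{v_g}{2L}\ln|r_1r_3|+o(L^{-1}). \tag{26}
$$

This condition always holds at small $k$. By the mirror symmetry and (23), $|r_1|^2=1+G$ diverges as $k^{-2}$. For $j=2,3$, Eq. (21) gives

$$
X_j=\begin{pmatrix}2+O(k)&O(k)\\O(k)&iq_j+O(k^2)\end{pmatrix},\qquad q_j=k\sqrt{(v_j-\bar v)^2-1}+O(k^3),
$$

while $e_2=(0,1)^T+O(k)$. Hence $r_3=(q_2-q_3)/(q_2+q_3)+O(k)$, which has a nonzero limit.

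Therefore **any second step, however weak, destabilizes a sharp ergosurface when it is far enough away.** The decaying solutions depend continuously on integrable changes of $Q$, so the unstable mode survives when both steps are given a sufficiently small thickness. This produces smooth unstable flows of the form (24).

## VI. Conclusions and discussion

We have derived the exact amplification by a tanh shear layer with the full Bogoliubov dispersion, and we have proved that the layer has no growing mode for any parameters. Both results come from the sum of squares (16). Its strict positivity follows from the signs of the evanescent Bogoliubov solutions, which are absent from the hydrodynamic description.

The stability seen numerically in [3] for a sharp step therefore holds for all steps and for tanh layers of any thickness. It does depend on the shape of the flow. The amplification at the band center grows as $k^{-2}$, so even the weak reflection from a monotonic inhomogeneity can provide enough feedback. An experiment aiming at stationary superradiance should limit the longest wavelength along the flow. With period $L_x$ in that direction, $\ell\ge L_x/2\pi$ is sufficient for the whole class (24).

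Our statements concern linear normal modes at uniform density and speed of sound. They do not address vortex nucleation or horizons. Since the spontaneous emission spectrum is determined by the same scattering coefficient [4], Eq. (17) also gives the spectrum of phonon pairs emitted by a smooth ergosurface.

## Appendix: Behavior at the poles and outgoing solutions

*Continuity at the poles.* On a ray ending at a pole, at distance $r$ from it, $\|Q\|\le C/r$. Integrating (1) twice, inward from a fixed radius, gives a Volterra equation whose kernel is bounded by $C(r'-r)/r'\le C$. Gronwall's inequality shows that $\psi$ is bounded, and then $\psi'=O(|\ln r|)$, uniformly in the direction of the ray. Hence $\psi$ has a limit at the pole within the closed strip.

*The square root of $Q_\pm$.* For constant $\Omega$, the matrix $Q$ has an eigenvalue in $(-\infty,0]$ only if $\Omega$ is real. For $\mathrm{Im}\,\Omega>0$ the principal root $X=\sqrt Q$ is therefore analytic and symmetric, and its eigenvalues have positive real parts.

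The Cayley–Hamilton theorem gives (21). The branch of $d$ is the principal one, because $E^2-\Omega^2$ avoids $(-\infty,0]$ and $d>0$ for small imaginary $\Omega$.

Equation (21) extends continuously to real $\Omega$. For $|\Omega|\le E$, the matrix $X$ is real and nonnegative. For $|\Omega|>E$, its eigenvalues are $\kappa$ and $-iq\,\mathrm{sgn}\,\Omega$.

*The spaces $\mathcal L_\pm$.* We treat the left side; the right side is analogous, with $-X_+$ in place of $X_-$. Put $\tau=e^{2y/\ell}$ and solve $Z'+Z^2=Q$ by the series $Z=X_-+\sum_{n\ge1}Z_n\tau^n$. The coefficients obey

$$
\frac{2n}{\ell}Z_n+X_-Z_n+Z_nX_-=(-1)^{n-1}\delta\sigma_1-\sum_{j=1}^{n-1}Z_jZ_{n-j}.
$$

The operator on the left has eigenvalues with real part at least $2n/\ell$. Its inverse is bounded by a constant $C$, uniformly in $n$ and on compact sets of $(\omega,\Delta v)$ with $\mathrm{Im}\,\omega\ge0$.

The series for $Z-X_-$ is then majorized by the analytic solution, vanishing at $\tau=0$, of $Y=C[\delta\,\tau/(1-\tau)+Y^2]$. It converges uniformly for $\mathrm{Re}\,y\le-y_0$, with $y_0$ large. Its sum is symmetric, periodic in $y$, analytic in $\omega$ for $\mathrm{Im}\,\omega>0$, and continuous in the parameters up to the real axis.

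Define $\mathcal L_-$ as the space of solutions with $\psi'=Z\psi$ for $\mathrm{Re}\,y\le-y_0$. For $\mathrm{Im}\,\omega>0$ these are exactly the decaying solutions. Prescribing the two coordinate vectors at $y=-y_0$ gives the basis used for $\mathcal D$. The three properties of Section IV follow.

1. Symmetry of $Z$ makes the Wronskians vanish, and periodicity gives invariance under $\mathcal M_-$.
2. For real $|\Omega_-|>E$, the eigenvalues of $X_-$ differ by a nonreal number. The equation $\psi'=Z\psi$ then has a Frobenius solution for each of them. By uniqueness these are $a_-$ and the outgoing wave.
3. For real $|\Omega_-|\le E$, the matrix $Z$ is real on the real axis, so $\mathcal L_-$ is closed under conjugation. Since $X_-\ge0$, we have $(|\psi|^2)'\ge-C'e^{2y/\ell}|\psi|^2$ for some constant $C'$, so $\psi$ is bounded as $y\to-\infty$.

## References

[1] R. Brito, V. Cardoso and P. Pani, *Superradiance*, arXiv:1501.06570.

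[2] T. Torres *et al.*, Nature Phys. **13**, 833 (2017).

[3] L. Giacomelli and I. Carusotto, *Understanding superradiant phenomena with synthetic vector potentials in atomic Bose–Einstein condensates*, arXiv:2011.01736.

[4] L. Giacomelli and I. Carusotto, *Spontaneous quantum superradiant emission in atomic Bose–Einstein condensates subject to a synthetic vector potential*, arXiv:2105.03964.

[5] A. Delhom and L. Giacomelli, *Analogue gravity with Bose–Einstein condensates*, arXiv:2512.14209.

[6] M. Richartz, A. Prain, S. Weinfurtner and S. Liberati, *Superradiant scattering of dispersive fields*, arXiv:1208.3601.

[7] S. Patrick and S. Weinfurtner, *Superradiance in dispersive black hole analogues*, arXiv:2007.03769; S. Patrick, *Rotational superradiance with Bogoliubov dispersion*, arXiv:2011.04620.

[8] F. Sauter, Z. Phys. **73**, 547 (1932); A. I. Nikishov, Nucl. Phys. B **21**, 346 (1970). For the scalar case see also S. P. Gavrilov and D. M. Gitman, arXiv:1506.01156.

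[9] W. Blumen, P. G. Drazin and D. F. Billings, J. Fluid Mech. **71**, 305 (1975).

[10] L. Giacomelli and I. Carusotto, *Interplay of Kelvin–Helmholtz and superradiant instabilities of an array of quantized vortices in a two-dimensional Bose–Einstein condensate*, arXiv:2110.10588.

[11] T. Kato, K. Nakamura and M. Lakshmanan, arXiv:quant-ph/0309075; A. Castro, J. M. Lapan, A. Maloney and M. J. Rodriguez, Class. Quantum Grav. **30**, 165005 (2013).

[12] J. B. Hartle and D. C. Wilkins, Commun. Math. Phys. **38**, 47 (1974).

[13] J. Alexander, R. Gardner and C. Jones, J. Reine Angew. Math. **410**, 167 (1990).

[14] J. E. Avron and I. W. Herbst, Commun. Math. Phys. **52**, 239 (1977).
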